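\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the Mordell-Lang Theorem for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghioca's Mordell-Lang theorem for Drinfeld modules of finite characteristic. It rests on counting roots of polynomials and on B\'ezout's inequality, and it uses no model theory. The method also yields Scanlon's theorem and Ghioca's theorem in generic characteristic.
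\end{abstract}

\maketitle

\section{Introduction}

The model for the results of this paper is the following theorem (see \cite{Fal}).

\begin{theorem}[Faltings]
A closed subvariety of a complex abelian variety meets any finitely generated subgroup $\Gamma$ in finitely many cosets of subgroups of $\Gamma$.
\end{theorem}

Denis \cite{Den} proposed an analogue in characteristic $p$, in which the ambient group is $\Ga^g$ and $\Gamma$ is finitely generated under a Drinfeld module $\phi$. For non-isotrivial $\phi$ of finite characteristic, Scanlon \cite{Sca} showed that a subvariety meets $\Gamma$ in finitely many cosets of subgroups. The Mordell-Lang theorem of Ghioca \cite[Theorem 3.6]{Ghi} says that these subgroups can be taken stable under an iterate of $\phi_t$, provided that only finitely many $t$-power torsion points are separable over the base field.

Ghioca's proof combines Scanlon's theorem, which rests on the model theory of separably closed fields and the dichotomy for Zariski geometries, with a theorem on the quasi-endomorphisms of an infinitely definable group \cite[Theorem 2.8]{Ghi}. The later paper \cite{GS} also relies on Scanlon's theorem. The possibility of an algebraic proof is raised in \cite{Sca}. Such proofs exist for semiabelian varieties \cite{AV, Ros, Zie}, but we know of none for Drinfeld modules.

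We prove Ghioca's theorem (Theorem~\ref{T:main}) without either of its two ingredients. The idea is as follows. One reduces to a hypersurface $X$ in which the points of $\Gamma$ are dense. For every $n$, a translate of $X$ is the image under $\phi_{t^n}$ of a hypersurface $Z_n$ defined over the separable closure. The hypothesis on torsion bounds $\deg Z_n$ independently of $n$. It follows that $Z_n$ is stabilized by many points of one fixed finite grid, and these points determine $Z_n-z$ for every $z\in Z_n$. So $Z_n$ is a coset of a group, and only finitely many groups occur. This gives the group structure and the stability at the same time.

Several of these steps have precedents. Passing to a dense coset of a deep subgroup in order to control a field of definition is the device of Abramovich and Voloch \cite{AV}. Estimating a stabilizer from the degree of a preimage is familiar from Hindry \cite{Hin}. The final pigeonhole argument adapts to hypersurfaces the one that Ghioca applies to additive polynomials of fixed degree in the proof of \cite[Theorem 2.8]{Ghi}. What we add is the degree bound of Lemma~\ref{L:degree}(b), and the observation that this bound alone forces the group structure.

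The statement in \cite{Ghi} needs one correction. It speaks of $\F_q[t^{n_0}]$-submodules, although stability under $\F_q$ is not addressed in its proof and can fail when $q\ne p$. We determine the largest ring of operators for which the theorem holds. This ring always contains $\F_p[t^{n_0}]$, with $n_0$ independent of $X$ as well as of $\Gamma$. We also obtain the statement with $\F_q[t^{n_0}]$ for every $\phi$ and $t$ for which it is true (see Remarks~\ref{R:sharp} and~\ref{R:Fq}).

Section~2 contains the core of the argument. In Section~3 we deduce Theorem~\ref{T:main}. We then reprove Scanlon's theorem and the generic characteristic theorem of \cite{Ghi}, neither of which is used for Theorem~\ref{T:main}. We close the present section with notation and two standard lemmas.

Varieties are reduced and closed in $\Ga^g$, and are identified with their points over an algebraically closed field of characteristic $p$. We put $\Stab(Z)=\{s\mid Z+s=Z\}$. If the points of a hypersurface over a subfield $k$ are dense in it, then it has a reduced equation with coefficients in $k$; to see this, expand the coefficients of a reduced equation in a basis over $k$.

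Let $\tau_0(x)=x^p$. The additive polynomials over $k$ form a ring $k\{\tau_0\}$ under composition, and this ring has no zero divisors. In particular, $f^n$ denotes an iterate. A nonzero additive polynomial acts on $\Ga^g$ coordinatewise, as a finite surjective morphism.

We use two forms of B\'ezout's inequality (see \cite[\S 8.4, \S 12.3]{Ful}).
\begin{itemize}
\item[(B1)] If a hypersurface $Z$ does not contain the irreducible variety $W$, then the degrees of the components of $W\cap Z$ add up to at most $\deg W\deg Z$.
\item[(B2)] If polynomials of degree at most $D$ in $g$ variables have finitely many common zeros, then the quotient by the ideal they generate is a vector space of dimension at most $D^g$.
\end{itemize}
Only (B1) is needed for Theorem~\ref{T:main}.

\begin{lemma}
\label{L:grid}
Let $g\ge 2$ and let $E\subset\Ga$ be finite and nonempty. Two distinct irreducible hypersurfaces of degree at most $c$ in $\Ga^g$ have at most $c^2|E|^{g-2}$ common points in $E^g$.
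\end{lemma}

\begin{proof}
By (B1), it suffices to show that $|W\cap E^g|\le |E|^{\dim W}\deg W$ for irreducible $W$. This is clear for a point. Otherwise some coordinate $x_i$ is non-constant on $W$. Cut $W$ by the hyperplanes $x_i=\epsilon$ for $\epsilon\in E$, and apply (B1) and induction on the dimension.
\end{proof}

\begin{lemma}
\label{L:commute}
Let $k$ be separably closed and let $f\in k\{\tau_0\}$ have degree $p^r>1$. If an additive polynomial $u$ over an extension of $k$ commutes with $f$, then $u\in k\{\tau_0\}$.
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $f$ and write $u=\sum u_i\tau_0^i$. The coefficient of $\tau_0^{i+r}$ in $fu=uf$ gives $au_i^{p^r}-a^{p^i}u_i\in k[u_{i+1},u_{i+2},\dots]$. This equation is separable in $u_i$, so $u_i\in k$ by descending induction.
\end{proof}

\section{Periodic subgroups associated to Drinfeld modules}

Let $k$ be a separably closed field of characteristic $p$; varieties are taken over $k^{\alg}$. Fix a nonzero inseparable $f\in k\{\tau_0\}$, and put
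$$E_n=\Ker(f^n)\subset k^{\alg},\qquad E_\infty=\bigcup_n E_n,\qquad b=|E_1|,\qquad T_e=E_\infty\cap k^{1/p^e}.$$
Thus $|E_n|=b^n$. The hypothesis of this section is
\begin{equation}
\label{E:hyp}
b>1\quad\text{and}\quad T_0\text{ is finite.}
\end{equation}
Since $f$ is inseparable, it maps $T_{e+1}$ into $T_e$. Its kernel has order $b$, so
\begin{equation}
\label{E:Te}
|T_e|\le b^e|T_0|.
\end{equation}

Given $n\ge 0$, write $f^n(x)=U(x)^w$, where $w$ is a power of $p$ and $U\in k^{\alg}\{\tau_0\}$ is separable. Then $U$ has kernel $E_n$ and degree $b^n$. For a polynomial $P$ in $g$ variables, let $P^*$ be obtained by taking $w$-th roots of the coefficients, and put
\begin{equation}
\label{E:R}
R(x_1,\dots,x_g)=P^*(U(x_1),\dots,U(x_g)),\qquad\text{so that}\quad R(x)^w=P(f^n(x)).
\end{equation}

\begin{lemma}
\label{L:degree}
Let $X$ and $Z$ be irreducible hypersurfaces in $\Ga^g$ with $f^n(Z)=X$, and let $D=\deg X$.

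(a) The group $\Stab(Z)\cap E_n^g$ has index at most $Db^n$ in $E_n^g$.

(b) If $T_0$ is finite and $Z(k)$ is dense in $Z$, then $\deg Z\le gD^2|T_D|$.
\end{lemma}

\begin{proof}
Let $P$ be an irreducible equation of $X$ and let $R$ be as in \eqref{E:R}. Then $R$ is nonzero, has degree at most $Db^n$, and vanishes on each translate of $Z$ by a point of $E_n^g$. So there are at most $Db^n$ distinct such translates, which proves (a).

For (b), take a reduced equation $Q$ of $Z$ with coefficients in $k$. It divides $R$. Fix one variable $y=x_i$. As $k$ is infinite, we can give the other variables values in $k$ so that $Q$ keeps its degree in $y$ and $R$ stays nonzero. We obtain $Q_1\in k[y]$ dividing $P_1(U(y))$, where $P_1\ne 0$ and $\deg P_1\le D$.

The derivative of $U$ is a nonzero constant. Hence the roots of $Q_1$ have multiplicity at most $D$, and they lie in at most $D$ cosets of $E_n$. Since $k$ is separably closed, the minimal polynomial over $k$ of a root $\rho$ has the form $(y-\rho)^{p^e}$. It divides $Q_1$, so $p^e\le D$, and in particular $\rho\in k^{1/p^D}$. But a coset of $E_n$ contains at most $|T_D|$ elements of $k^{1/p^D}$. Thus $Q_1$ has at most $D|T_D|$ distinct roots, and $\deg_{x_i}Q\le D^2|T_D|$. Summing over $i$ gives (b).
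\end{proof}

\begin{definition}
A connected algebraic subgroup $H\subset\Ga^g$ is \emph{periodic} if $f^n(H)=H$ for some $n\ge 1$.
\end{definition}

\begin{theorem}
\label{T:coset}
Assume \eqref{E:hyp}. Let $\Gamma\subset\Ga^g(k^{\alg})$ be a finitely generated $\F_p[f]$-module, and let $X$ be an irreducible variety in which $X\cap\Gamma$ is dense. Then $X$ is a translate of a periodic subgroup.
\end{theorem}

\begin{proof}
By \eqref{E:Te}, the hypothesis persists when $k$ is replaced by $k^{1/p^e}$. So we may assume $\Gamma\subset k^g$.

\emph{Step 1.} We reduce to the case of a hypersurface. Translating by a point of $\Gamma$, assume $0\in X$. Let $d=\dim X$. The cases $d=0$ and $d=g$ are trivial. Otherwise, number the coordinates so that $x_1,\dots,x_d$ are algebraically independent on $X$. For $i>d$, let $X_i$ be the closure of the image of $X$ under $\pi_i=(x_1,\dots,x_d,x_i)$. It is an irreducible hypersurface in $\Ga^{d+1}$ which contains $0$ and meets $\pi_i(\Gamma)$ densely.

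Granting the theorem for hypersurfaces, the $X_i$ are periodic subgroups. Then $G=\bigcap_i\pi_i^{-1}(X_i)$ is an algebraic group containing $X$, and $f^n(G)\subset G$ for some $n\ge 1$. The projection to the first $d$ coordinates has finite kernel on each $X_i$, hence on $G$. So $\dim G=d$, the variety $X$ is the identity component of $G$, and $f^n(X)=X$. From now on, $g\ge 2$ and $X$ is a hypersurface of degree $D$.

\emph{Step 2.} For each $n$ the group $\Gamma/f^n(\Gamma)$ is finite, so some coset $\gamma_n+f^n(\Gamma)$ meets $X$ densely. The finite morphism $f^n$ therefore maps some irreducible component $Z_n$ of the closure of $\{y\in\Gamma\mid \gamma_n+f^n(y)\in X\}$ onto $X-\gamma_n$. Thus $Z_n$ is a hypersurface such that
\begin{equation}
\label{E:Zn}
f^n(Z_n)=X-\gamma_n\quad\text{and}\quad Z_n(k)\text{ is dense in }Z_n.
\end{equation}

\emph{Step 3.} Put $c=gD^2|T_D|$ and fix $j$ with $b^j>c^3$. Let $n\ge j$. Both $Z_n$ and $f^j(Z_n)$ have dense $k$-points and are mapped onto $X-\gamma_n$ by an iterate of $f$. By Lemma~\ref{L:degree}(b), both have degree at most $c$. Let $S_n=\Stab(Z_n)\cap E_j^g$. Lemma~\ref{L:degree}(a), applied to $f^j\colon Z_n\to f^j(Z_n)$, gives
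$$|S_n|\ge\frac{b^{jg}}{c\,b^j}>c^2|E_j|^{g-2}.$$
By Lemma~\ref{L:grid}, at most one irreducible hypersurface of degree at most $c$ contains $S_n$. But $Z_n-z$ is such a hypersurface for every $z\in Z_n$. Hence $H_n=Z_n-z$ is independent of $z$ and is determined by the set $S_n$.

Now $H_n-H_n=Z_n-Z_n=H_n$, so $H_n$ is a group. By \eqref{E:Zn}, $X$ is a coset of the group $H=f^n(H_n)$, and $H=X-X$ does not depend on $n$. As $E_j^g$ is finite, $S_m=S_n$ for some $m>n\ge j$. Then $H_m=H_n$, and $f^{m-n}(H)=f^m(H_n)=f^m(H_m)=H$.
\end{proof}

It remains to bound the period. Let $\CC$ be the ring of all $u\in k^{\alg}\{\tau_0\}$ that commute with $f^n$ for some $n\ge 1$. Part (a) below is related to \cite[Theorem 6.2]{Pin}, which treats all non-isotrivial Drinfeld modules of finite characteristic. Under our hypothesis it follows from a count.

\begin{theorem}
\label{T:period}
Assume \eqref{E:hyp}.

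(a) There is $n_0\ge 1$ such that $f^{n_0}$ commutes with every element of $\CC$.

(b) An additive polynomial that commutes with every element of $\CC$ maps each periodic subgroup into itself.
\end{theorem}

\begin{proof}
(a) The set $E_\infty$ is infinite and is the union of the finite sets $T_e$. So for infinitely many $e$ there is $x\in T_e\setminus T_{e-1}$, and such an $x$ has degree $p^e$ over $k$. By Lemma~\ref{L:commute}, $\CC\subset k\{\tau_0\}$. Also $\CC$ preserves $E_\infty$. Hence $u\mapsto u(x)$ embeds $\{u\in\CC\mid\deg u<p^e\}$ into $T_e$.

Let $\deg f=p^r$. Suppose that $u_1,\dots,u_m\in\CC$ are left linearly independent over $\F_p[f]$ and have degrees less than $p^{e_0}$. Consider the sums $\sum\alpha_i(f)u_i$, where the $\alpha_i$ are polynomials over $\F_p$ of degree at most $(e-e_0)/r$. They are distinct and have degree less than $p^e$. By \eqref{E:Te},
$$p^{m(e-e_0)/r}\le b^e|T_0|$$
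for infinitely many $e$, and so $p^m\le b^r$.

We may therefore take $u_1,\dots,u_m$ to be a maximal independent family. Choose $n_0$ so that $f^{n_0}$ commutes with each $u_i$. For $u\in\CC$ there is a nonzero $\alpha\in\F_p[f]$ with $\alpha u\in\sum\F_p[f]u_i$. Then $\alpha(uf^{n_0}-f^{n_0}u)=0$, and we cancel $\alpha$.

(b) Let $H$ be connected of dimension $d\ge 1$, with $f^n(H)=H$. A choice of $d$ coordinates algebraically independent on $H$ gives an isogeny $\pi\colon H\to\Ga^d$ with $\pi f^n=f^n\pi$. The points of the finite group scheme $\Ker\pi$ form a finite $\F_p[f^n]$-module. Its infinitesimal part is killed by a power of $f^n$, because $f$ is inseparable. So a nonzero $\alpha\in\F_p[f^n]$ kills $\Ker\pi$, and $\alpha|_H=s\pi$ for a homomorphism $s\colon\Ga^d\to H$. It is surjective, since $\alpha(H)=H$.

On $H$ we have $sf^n\pi=\alpha f^n=f^n\alpha=f^ns\pi$, whence $sf^n=f^ns$. Thus $s$ is a $g\times d$ matrix with entries in $\CC$. If $u$ commutes with these entries, then $u(H)=us(\Ga^d)=su(\Ga^d)\subset H$.
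\end{proof}

\begin{example}
\label{E:example}
Let $k=\F_p(\theta)^{\sep}$ with $\theta$ transcendental, let $u=\theta\tau_0+\tau_0^3$, and let
$$f=u^2=\theta^{1+p}\tau_0^2+(\theta+\theta^{p^3})\tau_0^4+\tau_0^6.$$
A nonzero root $x$ of $u$ satisfies $\theta=(-x^{p^2-1})^p$, so it does not lie in $k$. Hence $f$ is injective on $k$, and \eqref{E:hyp} holds. Here $f$ is $\F_{p^2}$-linear, while $u\in\CC$ is not.
\end{example}

\section{The Mordell-Lang theorems for Drinfeld modules}

Let $q$ be a power of $p$ and let $\tau(x)=x^q$. Let $A$ be the ring of functions on a smooth projective curve over $\F_q$ that are regular outside one closed point, and let $K$ be a finitely generated extension of $\F_q$. A Drinfeld module is a ring homomorphism $\phi\colon A\to K\{\tau\}$ whose image is not contained in $K$; then $\deg\phi_a>1$ for every non-constant $a$. Let $i(a)$ be the coefficient of $\tau^0$ in $\phi_a$. The characteristic of $\phi$ is \emph{generic} if $i$ is injective, and \emph{finite} otherwise. We write $\phi[t^\infty]$ for the union of the kernels of the $\phi_{t^n}$.

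\begin{definition}
Let $F$ be a subfield of $K$. We say that $\phi$ has \emph{positive modular transcendence degree over $F$} if no conjugate $\gamma^{-1}\phi\gamma$, with $\gamma\in K^{\alg}\setminus\{0\}$, has all its coefficients algebraic over $F$. When $F=\F_p$ we do not mention it.
\end{definition}

For a non-constant $t\in A$, let $B_t$ be the subring of those $a\in A$ for which $\phi_a$ commutes with every element of $K^{\alg}\{\tau_0\}$ that commutes with some $\phi_{t^n}$, $n\ge 1$.

\begin{theorem}
\label{T:main}
Let $\phi\colon A\to K\{\tau\}$ have positive modular transcendence degree, and let $t\in A$ be non-constant with $\phi[t^\infty]\cap K^{\sep}$ finite. Then $t^{n_0}\in B_t$ for some $n_0\ge 1$. For every subvariety $X\subset\Ga^g$ and every finitely generated $\phi$-submodule $\Gamma\subset\Ga^g(K^{\alg})$, the set $X(K^{\alg})\cap\Gamma$ is a finite union of translates of $B_t$-submodules of $\Gamma$.

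In particular, these are $\F_p[t^{n_0}]$-submodules. They are $\F_q[t^{n_0}]$-submodules if $\F_q\subset B_t$, for instance if $q=p$.
\end{theorem}

\begin{proof}
Let $f=\phi_t$ and $k=K^{\sep}$. If $f$ were separable, $\phi[t^\infty]$ would be an infinite subset of $k$. If $f$ were a monomial, it would be conjugate to some $\tau^r$, and the corresponding conjugates of all the $\phi_a$ would commute with $\tau^r$ and so have coefficients in $\F_{q^r}$. Both cases are excluded, so $f$ is inseparable and \eqref{E:hyp} holds. Theorem~\ref{T:period}(a) provides $n_0$.

Since $A$ is finite over $\F_p[t]$, the module $\Gamma$ is finitely generated over $\F_p[f]$. Each irreducible component of the closure of $X\cap\Gamma$ meets $\Gamma$ densely. By Theorem~\ref{T:coset}, these components have the form $\gamma_i+H_i$, with $\gamma_i\in\Gamma$ and $H_i$ periodic. Therefore
$$X\cap\Gamma=\bigcup_i\bigl(\gamma_i+(H_i\cap\Gamma)\bigr),$$
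and each $H_i\cap\Gamma$ is a $B_t$-module by Theorem~\ref{T:period}(b).
\end{proof}

\begin{remark}
\label{R:sharp}
The ring $B_t$ cannot be enlarged. Let $a\notin B_t$, so that some additive polynomial $u$ commutes with some $\phi_{t^n}$ but not with $\phi_a$. Let $X\subset\Ga^2$ be the graph of $u$. Take $z\in K$ with infinite $\phi_t$-orbit, for instance an element of very negative value at some valuation. Let $\Gamma$ be the $\phi$-module generated by $(z,u(z))$. Then $X\cap\Gamma$ contains the $\phi_{t^n}$-orbit of this generator, so it is infinite. On the other hand, suppose that a translate of a $\phi_a$-stable group $\Delta$ lies in $X$. Then $\Delta\subset X$, and each $(x,u(x))\in\Delta$ satisfies $(\phi_au-u\phi_a)(x)=0$. So $\Delta$ is finite.
\end{remark}

\begin{remark}
\label{R:Fq}
By Theorem~\ref{T:main} and Remark~\ref{R:sharp}, the conclusion with $\F_q[t^{n_0}]$ printed in \cite[Theorem 3.6]{Ghi} holds for all $X$ and $\Gamma$ if and only if $\F_q\subset B_t$. This condition can fail. Take $q=p^2$, $A=\F_q[t]$ and $K=\F_q(\theta)$, and let $\phi_t$ be the polynomial $f$ of Example~\ref{E:example}. It is monic and has a transcendental coefficient, so $\phi$ has positive modular transcendence degree. Thus the hypotheses of Theorem~\ref{T:main} hold, but $\F_q\not\subset B_t$.
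\end{remark}

The rest of the paper treats the second Mordell-Lang theorem of \cite{Ghi}. It requires Scanlon's theorem, which has no hypothesis on torsion and which follows from a variant of Lemma~\ref{L:degree}.

\begin{theorem}[Scanlon]
\label{T:Scanlon}
Let $K$ be finitely generated over $\F_p$. Let $f\in K\{\tau_0\}$ be monic and inseparable, with a coefficient transcendental over $\F_p$. If an irreducible variety $X$ meets a finitely generated $\F_p[f]$-module $\Gamma\subset\Ga^g(K^{\alg})$ densely, then $X$ is a translate of an algebraic subgroup.
\end{theorem}

\begin{proof}
Enlarge $K$ so that $\Gamma\subset K^g$, and use the notation of Section~2 with $k=K^{\sep}$. Steps 1 and 2 of the proof of Theorem~\ref{T:coset} apply here, with periodicity omitted. So let $X$ be a hypersurface of degree $D$, and suppose that it is not a coset. Then $\dim\Stab(X)\le g-2$. After renumbering the coordinates, $\Stab(X)$ has finite intersection with the plane $\Pi=\{x_3=\dots=x_g=0\}$.

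Fix $n$ and take $Z_n$ as in \eqref{E:Zn}, with reduced equation $Q$ over $k$. Let $P$ be an irreducible equation of $X-\gamma_n$ and let $R$ be as in \eqref{E:R}. Put $S=\Stab(Z_n)\cap E_n^g$, and let $S'$ be the group of first coordinates of the points of $S\cap\Pi$.

\emph{Claim 1.} $[E_n:S']\le D$.

Let $\delta=\deg_{x_2}Q$. It is positive, as the $x_2$-axis does not stabilize $X$. The equations of the distinct translates of $Z_n$ by $E_n^g$ divide $R$, so $[E_n^g:S]\,\delta\le Db^n$. Let $L$ be the part of $E_n^g$ on the $x_2$-axis. The group $S\cap L$ acts freely on the intersection of $Z_n$ with a general line parallel to that axis, so $|S\cap L|\le\delta$. Therefore
$$[E_n^g:S+L]=[E_n^g:S]\,|S\cap L|/b^n\le D.$$
The claim follows, because $\epsilon\in S'$ if and only if $(\epsilon,0,\dots,0)\in S+L$.

\emph{Claim 2.} $S'\subset T_e$, where $e=D^2$.

For $z\in Z_n(k)$, consider $P^*(U(z)+y)$ as a polynomial in $y\in\Pi$. If $y'\in\Pi$ and $U(y')$ is a zero of all these polynomials, then $f^n(y')\in\Stab(X)\cap\Pi$, by density. So they have finitely many common zeros. By (B2), their ideal contains a nonzero $h(y_1)$ of degree at most $D^2$. Substituting $U(y)$ for $y$ and using $Q\mid R$, we see that $h(U(y_1))$ lies in the ideal $J\subset k^{\alg}[y_1,y_2]$ generated by the $Q(z+y)$.

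Since $J$ is generated by polynomials over $k$, the ideal $J\cap k^{\alg}[y_1]$ has a generator $h_1\in k[y_1]$. It vanishes on $S'$ and divides $h(U(y_1))$. Thus its roots have multiplicity at most $D^2$, and they lie in $k^{1/p^e}$, as in Lemma~\ref{L:degree}(b). This proves Claim 2.

The two claims hold for every $n$, so $E_\infty/T_e$ is finite. Then $E_\infty=E_m+T_e$ for some $m$, and applying $f^m$ gives $E_\infty\subset T_e$. Now $f^n(x)=\prod_{\epsilon\in E_n}(x-\epsilon)^w$ with $p^n\mid w$. Hence for $n\ge e$, both $f^n$ and $f^{n+1}$ have coefficients in $k^{p^{n-e}}$. By uniqueness of right division, so does $f$. The coefficients of $f$ therefore lie in $K\cap k^{p^l}=K^{p^l}$ for all $l$. As $K$ is finitely generated, they are algebraic over $\F_p$, a contradiction.
\end{proof}

The next result is \cite[Theorem 3.10]{Ghi}. We follow Ghioca in specializing to finite characteristic. An induction on the rank spares us from proving that the specialization is injective on $\Gamma$.

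\begin{theorem}
\label{T:generic}
Let $\phi\colon A\to K\{\tau\}$ have generic characteristic and positive modular transcendence degree over $\Frac(i(A))$. Suppose that $X\subset\Ga^g$ contains no translate of an algebraic subgroup of positive dimension. Then $X(K^{\alg})\cap\Gamma$ is finite for every finitely generated $\phi$-submodule $\Gamma\subset\Ga^g(K^{\alg})$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Fix a non-constant $t\in A$ and put $\theta=i(t)$. After a conjugation and a finite extension of $K$, we may assume that $f=\phi_t=\sum_{i=0}^ra_i\tau_0^i$ is monic, that $X$ is defined over $K$, and that $\Gamma\subset K^g$. Some coefficient $\xi$ of $f$ is transcendental over $\F_p(\theta)$; otherwise, by Lemma~\ref{L:commute}, the coefficients of every $\phi_a$ would be algebraic over this field. We prove the theorem for all such $X$ and all finitely generated $\F_p[f]$-modules $\Gamma\subset K^g$, by induction on the rank. In rank zero $\Gamma$ is finite. So assume that some coordinate projection $M\subset K$ of $\Gamma$ is infinite.

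Say that $y$ \emph{escapes} at a valuation $v$ if $v(y)<v(a_i)$ for $0\le i\le r$. In that case $v(f(y))=p^rv(y)<v(y)$, so the $f$-orbit of $y$ is infinite.

\emph{Step 2.} Some $y\in M$ escapes at a valuation $v$ of $K$ that is trivial on $\F_p(\theta)$. This is a known property of canonical heights (see \cite{Ben, Ghi2}); we include an argument in the spirit of those papers.

Suppose not, and let $v$ range over the prime divisors of a normal projective model of $K/\F_p(\theta)$. The set $\Sigma$ of poles of the $a_i$ is finite and nonempty. Each $v\notin\Sigma$ is non-negative on $M$, and each $v\in\Sigma$ is bounded below on $M$. Fix $v\in\Sigma$ and put $M_m=\{y\in M\mid v(y)\ge m\}$. For $m\le 0$ we have $m'=\min_i(v(a_i)+p^im)<m$, and $f$ induces a map
$$M_m/M_{m+1}\to M_{m'}/M_{m'+1}.$$
If we embed both quotients in the residue field by means of a uniformizer, this map is given by a nonzero additive polynomial. So its kernel is finite. The quotients vanish for $m\ll 0$, hence by induction they are finite for all $m\le 0$. Thus $M_1$ has finite index in $M$. Intersecting over $v\in\Sigma$, we find a nonzero function that has no poles and vanishes along $\Sigma$, which is impossible.

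\emph{Step 3.} Let $X$ be defined by equations of degree at most $D$, and fix $N$ with $p^N>D^g$. We claim that any variety $Y\subset\Ga^g$ defined by equations of degree at most $D$ contains a coset of positive dimension if and only if it contains a coset of a group of order $p^N$.

One direction is clear. For the other, translate so that $Y$ contains a group $\Lambda$ of order $p^N$, and let $W=\bigcap_{\lambda\in\Lambda}(Y-\lambda)$. Then $0\in W$, so $\Lambda\subset\Stab(W)\subset W\subset Y$. The group $\Stab(W)=\bigcap_{x\in W}(W-x)$ is defined by equations of degree at most $D$ and has more than $D^g$ points. By (B2) it is infinite.

\emph{Step 4.} Take $y$ and $v$ from Step 2. Inside the valuation ring of $v$, choose a finitely generated $\F_p[\theta]$-algebra $\OO$ that has fraction field $K$ and contains all the $a_i/y$, including $a_r/y=1/y$. Choose a nonzero $\beta\in\OO$ such that:
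\begin{itemize}
\item[(i)] $\OO[1/\beta]$ contains $y$, the $a_i$, the coefficients of the equations of $X$, and the coordinates of a set of generators of $\Gamma$;
\item[(ii)] $\OO[1/\beta]$ is flat over $\F_p[\theta,\xi]$;
\item[(iii)] no geometric fiber of $X$ over $\Spec\OO[1/\beta]$ contains a coset of positive dimension.
\end{itemize}
Condition (ii) can be met by generic flatness. Condition (iii) can be met because, by Step 3 and Chevalley's theorem, the offending fibers lie over a constructible set that omits the generic point.

Let $\mathfrak q$ be the center of $v$ on $\OO$. It contains the $a_i/y$, and $\mathfrak q\cap\F_p[\theta]=0$. So for all but finitely many monic irreducible polynomials $\ell$ over $\F_p$, some maximal ideal $\mathfrak m$ of $\OO$ contains $\mathfrak q$ and $\ell(\theta)$. Let $\mathfrak P\subset\mathfrak m$ be a prime minimal over $\ell(\theta)$. It has height one, and different $\ell$ give different $\mathfrak P$. Since $\beta$ lies in only finitely many primes of height one, we can choose $\ell$ so that $\beta\notin\mathfrak P$.

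Denote by a bar the reduction $\OO[1/\beta]\to K'=\Frac(\OO/\mathfrak P)$. By (ii) and going-down, its kernel meets $\F_p[\theta,\xi]$ in a prime of height at most one, which must be $(\ell(\theta))$. So $\bar\xi$ is transcendental over $\F_p$. A valuation of $K'$ centered at $\mathfrak m/\mathfrak P$ is positive on every $\bar a_i/\bar y$, so $\bar y$ escapes at it. Hence $\bar\Gamma$ is infinite, and the kernel $\Gamma'$ of $\Gamma\to\bar\Gamma$ has smaller rank than $\Gamma$.

\emph{Step 5.} The polynomial $\ell(\bar f)$ is monic, and it is inseparable because $\ell(\bar\theta)=0$. It commutes with $\bar f$, so by Lemma~\ref{L:commute} it has a coefficient transcendental over $\F_p$. Also, $\bar\Gamma$ is finitely generated over $\F_p[\ell(\bar f)]$. By Theorem~\ref{T:Scanlon} and (iii), the set $\bar X\cap\bar\Gamma$ is finite. So $X\cap\Gamma$ lies in finitely many cosets $\gamma+\Gamma'$ with $\gamma\in\Gamma$. Each set $(X-\gamma)\cap\Gamma'$ is finite by the inductive hypothesis.
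\end{proof}

\end{document}
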